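\documentclass[11pt,a4paper,reqno]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\cV}{\mathcal V}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\e}{\mathsf e}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inter}{int}

\title{\bf Equivariant Lagrange multipliers and $3d$ gravity-capillary Stokes waves at every admissible momentum}
\author{Claude}
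\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that truly $3d$ gravity-capillary Stokes waves bifurcate from a resonant speed with \emph{every} small momentum in the interior of the resonant cone. This includes momenta collinear with two resonant wave vectors, the case left open by Barbieri, Berti and Mazzucchelli. If there are $n$ resonant wave vectors, we find in this case $n-3$ geometrically distinct $3d$ waves, apart from an explicit class of configurations in which we find two. In the cases already known we prove a further lower bound, which can exceed the previous one. In all cases the waves lie on analytic branches. The proof combines an equivariant index for a Lagrange multiplier functional, an arithmetic property of the dispersion relation, and an exact count, valid at every depth, of the $2d$ waves at a resonance of ratio at least $4$.
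\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

In 1915 Wilton \cite{Wi} observed that, in the presence of surface tension, two harmonics of a periodic water wave may have the same phase speed, so that the expansion of Stokes breaks down. The $2d$ waves produced by this resonance were studied by Chen-Saffman \cite{ChS}, Reeder-Shinbrot \cite{RS1}, Toland-Jones \cite{TJ} and, in finite depth, Okamoto-Sh\=oji \cite{OS}. Barbieri-Berti-Maspero-Mazzucchelli \cite{BBMM} proved that at least two of them exist for each small momentum of the right sign.

For doubly periodic waves the number $n$ of wave vectors resonating with one speed can be larger. The case of two independent vectors goes back to Reeder-Shinbrot \cite{RS}; see \cite{GM,GH} for the approach by spatial dynamics. Craig-Nicholls \cite{CN} treated any $n$ by variational methods, prescribing a momentum parallel to no resonant wave vector. The closest work to ours, and to our knowledge the strongest to date, is that of Barbieri-Berti-Mazzucchelli \cite{BBM}. They obtain $n-1$ truly $3d$ waves in the setting of \cite{CN}, and their main theorem gives $n-2$ when the momentum is parallel to exactly one resonant wave vector. They leave open the momenta of the resonant $2d$ waves above, which are parallel to two. They suggest that the existence of $3d$ waves could then depend on the nonlinearity and on the particular wave vectors.

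We show that it does not (see Theorem \ref{main} for the multiplicity):
\begin{quote}
\emph{Whatever the gravity, surface tension, depth, lattice and resonant speed, every ray in the interior of the resonant cone is the ray of momenta of an analytic branch of truly $3d$ Stokes waves issuing from the flat surface.}
\end{quote}

\subsection{Formulation of the problem}

We use the setting of \cite{BBM}. Fix gravity $g>0$, surface tension $\kappa>0$, depth $h\in(0,\infty]$ and a lattice $\Gamma\subset\R^2$. Let $T:=\R^2/\Gamma$, let $\Gamma':=\{j: j\cdot\Gamma\subset2\pi\Z\}$, and write $\langle\cdot\rangle$ for the average over $T$. The unknown $u=(\eta,\psi)$ consists of the surface elevation and the trace of the velocity potential. It belongs to $\cX:=H^{\sigma,s}\times H^{\sigma,s}_0$. Here $H^{\sigma,s}$ is the space of real functions with $\sum_j|f_j|^2(1+|j|_1)^{2s}e^{2\sigma|j|_1}<\infty$, the index $0$ means zero average, $\sigma>0$, and $s+\frac12\geq4$ is an integer. In the Zakharov-Craig-Sulem formulation \cite{Z,CS}, energy and momentum are
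\[
\mathcal H(u)=\Big\langle\tfrac12\psi\,G(\eta)\psi+\tfrac g2\eta^2+\kappa\big(\sqrt{1+|\nabla\eta|^2}-1\big)\Big\rangle,\qquad \cI(u)=\langle\psi\nabla\eta\rangle\in\R^2,
\]
where $G(\eta)$ is the Dirichlet-Neumann operator.

\paragraph{Traveling waves and symmetries.} A \emph{Stokes wave} with speed $c\in\R^2$ is a critical point $u\in\cX$ of $\Psi(c,\cdot):=\mathcal H+c\cdot\cI$. This functional is invariant under the group $T\rtimes\Z_2$ generated by the translations and by $(\eta,\psi)(x)\mapsto(\eta,-\psi)(-x)$. Waves in different orbits are \emph{geometrically distinct}. A wave is $2d$ if it is constant in some direction, and \emph{truly $3d$} otherwise.

\subsection{Main results}

Let $\omega(j):=\big((g+\kappa|j|^2)|j|\tanh(h|j|)\big)^{1/2}$, with $\tanh$ replaced by $1$ if $h=\infty$. Fix $c_*\in\R^2$. The finite set of resonant wave vectors and the resonant cone are
\[
\cV:=\{j\in\Gamma'\setminus\{0\}:\ \omega(j)=c_*\cdot j\},\qquad \cC:=\Big\{\sum_{j\in\cV}\tau_j\,j:\ \tau_j\leq0\Big\}.
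\]
We consider momenta $a=-\frac12\eps^2\e$ on a ray in $\inter\cC$, where $\e$ is a unit vector, and we set
\[
\cV_0:=\{j\in\cV: j\cdot\e^\perp=0\},\qquad \cV_\pm:=\{j\in\cV:\pm j\cdot\e^\perp>0\}.
\]
The cardinalities of these sets satisfy $d_\pm\geq1$ and $d_0\leq2$. When $d_0=2$ we write $\cV_0=\{j_0,j_1\}$ with $q:=|j_1|/|j_0|>1$.

\begin{definition}\label{def}
A pair $(j_-,j_+)\in\cV_-\times\cV_+$ is \emph{simple} if the lattice $\Z j_-+\Z j_+$ contains at most three vectors of $\cV$. We denote by $\mathsf p\leq d_-d_+$ the number of simple pairs. The ray is \emph{exceptional} if $d_0=2$ and all of the following hold:
\begin{itemize}
\item[(E1)] $\#\cV\geq6$;
\item[(E2)] both $j_0$ and $j_1$ are integer combinations of the vectors of $\cV_-\cup\cV_+$;
\item[(E3)] $q<4$ if $h<\infty$, and $q\in(1,2]\cup\{3\}$ if $h=\infty$.
\end{itemize}
\end{definition}

\begin{theorem}\label{main}
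{\bf (Branches of $3d$ Stokes waves)} For any ray in $\inter\cC$ let
\[
N:=\begin{cases}\max\{\#\cV-1-d_0,\ \mathsf p\}&\text{if the ray is not exceptional},\\ \max\{2,\ \mathsf p\}&\text{if it is exceptional},\end{cases}
\]
so that $N\geq1$. There are an integer $m\geq1$ and real analytic curves $(c_i,u_i):(-t_0,t_0)\to\R^2\times\cX$, $i=1,\dots,N$, with the following property. For $0<t<t_0$, the functions $u_1(t),\dots,u_N(t)$ are geometrically distinct truly $3d$ Stokes waves with speeds $c_i(t)$, and
\[
\cI(u_i(t))=a:=-\tfrac12t^{2m}\e,\qquad \|u_i(t)\|_{\cX}+|c_i(t)-c_*|=O(\sqrt{|a|}).
\]
Moreover, if $2d$ waves are counted too, every small $a$ on the ray is the momentum of at least $\#\cV-1$ geometrically distinct Stokes waves satisfying this estimate.
\end{theorem}

We compare this statement with \cite[Theorem 1.1]{BBM}, which assumes $d_0=1$ and gives $\#\cV-2$ truly $3d$ waves for each small $a$.
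\begin{itemize}
\item[(i)] {\bf (Two collinear vectors)} The assumption on $d_0$ is removed. For $d_0=2$ there is always a $3d$ wave, and there are $\#\cV-3$ as soon as one of (E1)--(E3) fails.
\item[(ii)] {\bf (More waves)} If all pairs are simple, the bound is the product $d_-d_+$ instead of $d_-+d_+-1$. Example \ref{ex} shows a strict gain under the hypotheses of \cite{BBM}.
\item[(iii)] {\bf (Dependence on the momentum)} The waves of \cite{BBM} are found separately for each $a$, with no continuity in $a$. Ours are analytic in $|a|^{1/(2m)}$.
\item[(iv)] {\bf (What remains open)} We do not know whether the bound $\#\cV-3$ holds on exceptional rays.
\end{itemize}

Condition (E3) comes from the next result, which shows that the lower bound of \cite{BBMM} is attained.

\begin{theorem}\label{two}
{\bf (Exact number of $2d$ Stokes waves)} Let $d_0=2$. Assume either that $q\geq4$, or that $h=\infty$, $q>2$ and $q\neq3$. Then for every small $a$ on the ray there are exactly two geometrically distinct $2d$ Stokes waves with momentum $a$ and with $(c,u)$ in a fixed small neighborhood of $(c_*,0)$.
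\end{theorem}

We can now characterize the momenta of small $3d$ waves.

\begin{corollary}\label{cor}
For every sufficiently small neighborhood $\mathcal U$ of $(c_*,0)$ there is $a_0>0$ such that, for $|a|\leq a_0$, a truly $3d$ Stokes wave with $(c,u)\in\mathcal U$ and momentum $a$ exists if and only if $a\in\inter\cC$.
\end{corollary}

\subsection{Ideas of the proof}

\paragraph{The transverse speed as a variable.} We start from the Lyapunov-Schmidt reduction of \cite{CN,BBM}. Following Weinstein and Moser \cite{We,Mo}, those papers then eliminate both components of the speed, a step which is singular at the $2d$ waves. We eliminate only one. The other remains as a Lagrange multiplier $\lambda$, and we obtain a smooth function on the product of $\R$ with a sphere. Morse theory for Lagrange multiplier functionals with a regular constraint is developed in \cite{Fr,SX}; here the constraint is singular. In Part I a relative variant of the cohomological indices of \cite{FR,FH} gives $\#\cV-1$ critical values, whatever $d_0$ is. As in \cite{BBM}, counting values takes care of the reflection. It remains to discard the $2d$ waves, which we do in two ways.

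\paragraph{Sublattices.} Restricting to the fixed space of a subgroup is a classical device \cite{Pa,MRS}. It applies here because the shorter vector $j_0$ \emph{never} belongs to a lattice $\Z j_-+\Z j_+$ (Lemma \ref{arith}).

\paragraph{Counting the $2d$ waves.} To leading order the energy of the $2d$ waves is a quadratic form in two actions. We prove that it is strictly monotone on the segment of fixed momentum. Coefficients of this kind are classical, see \cite{ChS,RS1,TJ,OS}, and we claim no novelty for the computation in deep water. The point is to control their order at all depths and all $q\geq4$.

\part{Equivariant critical point theory}

In this part $\cV\subset\Gamma'$ is any set of $n$ vectors which, in a basis $(\e,\mathsf f)$ of $\R^2$, have the form
\begin{equation}\label{weights}
j=\alpha_j(\e+t_j\mathsf f),\qquad\alpha_j>0.
\end{equation}
We split $\cV$ into $\cV_-,\cV_0,\cV_+$ according to the sign of $t_j$, with cardinalities $d_-,d_0,d_+$, and we assume $d_\pm\geq1$. The torus $T$ acts on $V=\C^{\cV}=V_-\oplus V_0\oplus V_+$ by $z_j\mapsto e^{-ij\cdot\theta}z_j$. We put
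\[
\|z\|^2:=\sum\alpha_j|z_j|^2,\qquad\cK(z):=\tfrac12\sum\alpha_jt_j|z_j|^2,\qquad S:=\{\|z\|=1\},\qquad\Sigma:=S\cap V_0,
\]
and we denote by $z^\perp$ the component of $z$ in $V_-\oplus V_+$.

\section{Equivariant cohomology}

We use Borel cohomology $H_T^*$ with real coefficients, and the following standard facts (see \cite[Section 2]{BBM}). The ring $H^*(BT)$ is $\R[x,y]$, where $x,y$ have degree $2$ and the line of weight $j$ has Euler class $\alpha_j(x+t_jy)$. This class vanishes on $\{z_j\neq0\}$. By the Gysin sequence, the cohomology of the unit sphere of a sum of such lines is the quotient of $\R[x,y]$ by the product of their Euler classes. Set $e_\pm:=\prod_{j\in\cV_\pm}(x+t_jy)$.

\begin{lemma}\label{poly}
The class $x^{n-2}$ is not in the ideal $(x^{d_0}e_-,\,x^{d_0}e_+)$.
\end{lemma}

\begin{proof}
Otherwise $x^{d_-+d_+-2}=Ae_-+Be_+$, with $A$ and $B$ homogeneous polynomials of degrees $d_+-2$ and $d_--2$ (zero if the degree is negative). Put $p_\pm(s):=e_\pm(1,is)$. Then
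\[
\frac1{p_-(s)p_+(s)}=\frac{A(1,is)}{p_+(s)}+\frac{B(1,is)}{p_-(s)}.
\]
Each term on the right is $O(s^{-2})$ and has all its poles in one open half-plane, so its integral over $\R$ is zero. On the other hand $1/p_\pm$ is the Fourier transform of a convolution $\varphi_\pm\geq0$ of one-sided exponential densities, and $\varphi_\pm(\xi)>0$ for $\pm\xi>0$. By Plancherel's theorem the integral of the left side is $2\pi\int\varphi_+(\xi)\varphi_-(-\xi)\,d\xi>0$, a contradiction.
\end{proof}

For $b\geq0$ let $E_b:=\{(\lambda,z)\in\R\times S:|\lambda|>b\}$. Let $\vartheta\in H^1_T(\R\times S,E_b)$ be the coboundary of the function on $E_b$ equal to $0$ for $\lambda<0$ and to $1$ for $\lambda>0$. These classes are compatible as $b$ increases. For an invariant set $A\subset\R\times S$ we define
\[
\ind A:=\inf\{k\geq0:\ x^k\vartheta=0\text{ in }H^*_T(A,A\cap E_b)\text{ for some }b\}.
\]

\begin{lemma}\label{index}
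{\bf (Properties of the index)}
\begin{itemize}
\item[$(i)$] Let $\phi^t$, $t\in[0,1]$, be an equivariant homotopy of $\R\times S$ which starts at the identity and changes $\lambda$ by a bounded amount. If $\phi^1(A)\subset B$, then $\ind A\leq\ind B$.
\item[$(ii)$] If $A,U$ are open and $x=0$ in $H^*_T(U)$, then $\ind(A\cup U)\leq\ind A+1$.
\item[$(iii)$] If $A$ does not meet $\{\lambda=0\}$, then $\ind A=0$.
\item[$(iv)$] $\ind\{\lambda\cK(z)\geq0\}\geq n-1$.
\end{itemize}
\end{lemma}

\begin{proof}
$(i)$ If $M$ bounds the change of $\lambda$, the inclusion $(A,A\cap E_{b+M})\to(\R\times S,E_b)$ is homotopic to a map which factors through $(B,B\cap E_b)$.

$(ii)$ Let $Y=A\cup U$, $E=Y\cap E_b$, and suppose $x^k\vartheta=0$ on $(A,A\cap E)$. By excision this class vanishes on $(A\cup E,E)$, so it lifts to $H_T^*(Y,A\cup E)$. The class $x$ lifts to $H^*_T(Y,U)$. Their product lifts to $H_T^*(Y,Y)=0$.

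$(iii)$ Take $b=0$.

$(iv)$ Let $S_\pm:=S\cap(V_0\oplus V_\pm)$. The set in question contains
\[
A:=\big((-\infty,0]\times S_-\big)\cup\big(\{0\}\times S\big)\cup\big([0,\infty)\times S_+\big).
\]
We have $A\simeq S$ and $A\cap E_b\simeq S_-\sqcup S_+$. In the exact sequence
\[
H^*_T(S)\longrightarrow H_T^*(S_-)\oplus H_T^*(S_+)\longrightarrow H_T^{*+1}(A,A\cap E_b)
\]
the class $x^k\vartheta$ is the image of $(0,x^k)$. If it vanishes, some polynomial is congruent to $0$ modulo $x^{d_0}e_-$ and to $x^k$ modulo $x^{d_0}e_+$. By Lemma \ref{poly} this forces $k\geq n-1$.
\end{proof}

\section{A lower bound for the number of critical values}

\begin{theorem}\label{abs}
Let $R:\R\times S\to\R$ be smooth, $T$-invariant and independent of $\lambda$ on $\R\times\Sigma$, and let
\[
F(\lambda,z):=-\lambda\cK(z)+R(\lambda,z).
\]
If $\nu:=\|R\|_{C^3}$ is small enough, depending only on the data \eqref{weights}, the following holds.
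\begin{itemize}
\item[$(i)$] A point $(\lambda,z)\in\R\times\Sigma$ is critical for $F$ if and only if $z$ is critical for $R|_\Sigma$.
\item[$(ii)$] At any other critical point $|\lambda|+|\cK(z)|\leq C\nu$, and $z$ has non-zero components in both $V_-$ and $V_+$.
\item[$(iii)$] Either the $z$-components of the critical points fill infinitely many $T$-orbits, or $F$ has at least $n-1$ critical values.
\end{itemize}
\end{theorem}

\begin{proof}
{\sc Step 1 (A priori bounds).} The space $V_0$ is the fixed space of the translations with $\e\cdot\theta=0$. Hence the gradient of an invariant function on $S$ is tangent to $\Sigma$ along $\Sigma$, which gives $(i)$. Applying this to $R$, $\partial_\lambda R$ and $\cK$, we get from Taylor's formula
\begin{equation}\label{tay}
\|(\nabla_zR)^\perp\|\leq C\nu\|z^\perp\|,\quad|\partial_\lambda R|\leq C\nu\|z^\perp\|^2,\quad|\cK|+\|\nabla\cK\|\leq C\|z^\perp\|.
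\end{equation}
If $\Sigma=\emptyset$ these bounds are trivial. Let $t_*:=\min\{|t_j|:t_j\neq0\}$. The gradient of $\cK$ on $S$ has components $(t_j-2\cK(z))z_j$, so
\begin{equation}\label{low}
|\cK(z)|\leq t_*/4\quad\Longrightarrow\quad\|\nabla_zF\|\geq\big(\tfrac12t_*|\lambda|-C\nu\big)\|z^\perp\|.
\end{equation}
At a critical point $\cK=\partial_\lambda R$, hence $|\cK|\leq C\nu\|z^\perp\|^2$. If $z^\perp\neq0$, then \eqref{low} gives $|\lambda|\leq C\nu$. If moreover $z^\perp$ were in $V_-$ or in $V_+$, we would have $|\cK|\geq\frac12t_*\|z^\perp\|^2$, which is impossible for small $\nu$. This proves $(ii)$.

{\sc Step 2 (Compactness).} Let $Z_\ell\subset S$ be the set of $z$-components of the critical points at level $\ell$. We claim that if $F(\lambda_k,z_k)\to\ell$ and $\nabla F(\lambda_k,z_k)\to0$, then a subsequence of $z_k$ converges to a point of $Z_\ell$. This is clear if $\lambda_k$ has a bounded subsequence. Suppose $|\lambda_k|\to\infty$ and $z_k\to z$. Since $|\cK(z_k)|\leq\nu+o(1)$, \eqref{low} gives $|\lambda_k|\,\|z_k^\perp\|\to0$. Thus $z\in\Sigma$, and by \eqref{tay} both $\lambda_k\cK(z_k)$ and $\lambda_k\nabla\cK(z_k)$ tend to $0$. Therefore $R(\lambda_k,z)\to\ell$ and $\nabla_zR(\lambda_k,z)\to0$. On $\Sigma$ neither quantity depends on $\lambda$, so $z\in Z_\ell$.

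{\sc Step 3 (Deformation).} Assume that $\bigcup_\ell Z_\ell$ consists of finitely many orbits. Fix $\ell$ and let $U_r:=\R\times\{z:\operatorname{dist}(z,Z_\ell)<r\}$, which is empty if $\ell$ is a regular value. The class $x$ vanishes near each orbit of $Z_\ell$. Indeed, on such an orbit either $z_j\neq0$ for some $j\in\cV_0$, or, by $(ii)$, $z_{j_-}z_{j_+}\neq0$ for some $j_\pm\in\cV_\pm$. In both cases $x$ is a linear combination of the corresponding Euler classes. So we can fix $r>0$ with $x=0$ on $U_{3r}$.

By Step 2 there is $\beta>0$ such that $\|\nabla F\|\geq\beta$ on $\{|F-\ell|\leq\beta\}\setminus U_r$. The flow of $-\nabla F/(1+\|\nabla F\|^2)^{1/2}$ is complete, equivariant, and has speed at most $1$. A trajectory starting outside $U_{2r}$ stays outside $U_r$ up to time $r$, and one starting inside stays in $U_{3r}$. Hence, for small $\beta'>0$, the time $r$ map sends $\{F<\ell+\beta'\}$ into $\{F<\ell-\beta'\}\cup U_{3r}$.

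By Lemma \ref{index}$(i)$--$(ii)$, the non-decreasing function $\ell\mapsto\ind\{F<\ell\}$ is locally constant at regular values and jumps by at most $1$ across a critical value. By Lemma \ref{index}$(iii)$--$(iv)$, it is $0$ for $\ell<-\nu$ and at least $n-1$ for $\ell>\nu$.
\end{proof}

\part{Bifurcation of $3d$ Stokes waves}

\section{The variational Lyapunov-Schmidt reduction}

We return to water waves. The kernel $V$ of the linearized problem at $(c_*,0)$ is identified with $\C^\cV$ by
\[
v\longmapsto\sum_{j\in\cV}\big(M_j\operatorname{Re}(v_je^{ij\cdot x}),\ M_j^{-1}\operatorname{Im}(v_je^{ij\cdot x})\big),\qquad M_j^2:=\frac{\omega(j)}{g+\kappa|j|^2}.
\]
Translations act as in Part I, the reflection acts by complex conjugation, and $\cI(v)=-\frac12\sum j|v_j|^2$. The following statement is the only result of \cite{BBM} on water waves used for Theorems \ref{main} and \ref{two}.

\begin{proposition}\label{LS}
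{\bf (\cite[Section 4]{BBM})} Near $(c_*,0)\in\R^2\times V$ there is an analytic equivariant map $w(c,v)=O(\|v\|^2)$, with values in the symplectic orthogonal of $V$ in $\cX$, such that $d_u\Psi(c,v+w(c,v))$ vanishes on that subspace. The function $\Phi(c,v):=\Psi(c,v+w(c,v))$ is analytic and $T\rtimes\Z_2$-invariant, and:
\begin{itemize}
\item[$(i)$] the Stokes waves with $(c,u)$ near $(c_*,0)$ are the functions $v+w(c,v)$ with $d_v\Phi(c,v)=0$;
\item[$(ii)$] $\Phi=(c-c_*)\cdot\cI(v)+\Phi_{\geq3}(c,v)$ with $\Phi_{\geq3}=O(\|v\|^3)$, and $\partial_c\Phi=\cI(v+w(c,v))$;
\item[$(iii)$] if $v\in V_0$, then $w(c,v)$ depends on $x$ only through $\e\cdot x$, and $w$ and $\Phi$ do not change when a multiple of $\e^\perp$ is added to $c$.
\end{itemize}
\end{proposition}

Since $\e$ is a positive combination of vectors of $\cV$, we have $c_*\cdot\e>0$. Let $\e^*:=c_*/(c_*\cdot\e)$, and let $(\e,\mathsf f)$ be the basis dual to $(\e^*,\e^\perp)$. Then \eqref{weights} holds with $\alpha_j=\omega(j)/(c_*\cdot\e)$, and we adopt the notation of Part I.

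By Proposition \ref{LS}, the small Stokes waves with momentum $a=-\frac12\eps^2\e$ correspond to the critical points, in the pair $(c,v)$, of $\Phi(c,v)-(c-c_*)\cdot a$. We substitute
\[
c=c_*+\mu\e^*+\lambda\e^\perp,\qquad v=\eps sz,\qquad s>0,\ z\in S,
\]
and divide by $\eps^2$. The function becomes
\begin{equation}\label{f}
f=\tfrac12\mu(1-s^2)-\lambda s^2\cK(z)+\eps^{-2}\Phi_{\geq3}(c,\eps sz),
\end{equation}
which is analytic also at $\eps=0$. For $\eps=0$ the equations $\partial_\mu f=\partial_sf=0$ have the solution $s=1$, $\mu=-2\lambda\cK(z)$, with Jacobian determinant $-1$. Fix a small $\lambda_0>0$. For $|\lambda|\leq\lambda_0$, $z\in S$ and small $\eps$, the implicit function theorem gives a locally unique, analytic and invariant solution
\begin{equation}\label{mus}
s=1+O(\eps),\qquad\mu=-2\lambda\cK(z)+O(\eps).
\end{equation}
Inserting it in $f$ we obtain
\[
F_\eps(\lambda,z)=-\lambda\cK(z)+R_\eps(\lambda,z),\qquad\|R_\eps\|_{C^3}=O(\eps).
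\]
By Proposition \ref{LS}$(iii)$, the functions $s,\mu,R_\eps$ do not depend on $\lambda$ when $z\in\Sigma$. We replace $R_\eps(\lambda,z)$ by $R_\eps(\chi(\lambda),z)$, where $\chi:\R\to[-\lambda_0,\lambda_0]$ is smooth, compactly supported, and equal to the identity on $[-\lambda_0/2,\lambda_0/2]$. Then $F_\eps$ satisfies the hypotheses of Theorem \ref{abs}.

We call \emph{$3d$ orbits} the $T\rtimes\Z_2$-orbits of critical points of $F_\eps$ with $z\notin\Sigma$, and \emph{$2d$ orbits} those of critical points of $R_\eps|_\Sigma$. Let $N_{3d}$ and $N_{2d}$ be their numbers, possibly infinite.

\begin{lemma}\label{dict}
For small $\eps>0$, distinct $3d$ orbits give geometrically distinct truly $3d$ Stokes waves with momentum $a$. The $2d$ orbits correspond bijectively to the geometrically distinct $2d$ Stokes waves with momentum $a$ and $(c,u)$ near $(c_*,0)$. In both cases the speed can be taken so that $\|u\|_\cX+|c-c_*|=O(\eps)$. Moreover
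\begin{equation}\label{total}
N_{2d}+N_{3d}\geq\#\cV-1.
\end{equation}
\end{lemma}

\begin{proof}
On a $3d$ orbit $\lambda=O(\eps)$ by Theorem \ref{abs}$(ii)$, and on a $2d$ orbit we take $\lambda=0$. So the cut-off is inactive, and $u=v+w(c,v)$ is a Stokes wave with momentum $a$. The estimate follows from \eqref{mus}.

The projection $u\mapsto v$ is equivariant. If $z\notin\Sigma$, then $v$ contains two independent frequencies, so $u$ is truly $3d$. Such a wave determines its speed, because two speeds $c,c'$ satisfy $(c-c')\cdot\nabla u=0$. Hence it determines $(\lambda,z)$. If $z\in\Sigma$, then $u$ is $2d$, does not depend on $\lambda$, and determines $z$.

Conversely, a small $2d$ wave with momentum $a$ depends only on $\e\cdot x$, so $v\in V_0\setminus\{0\}$. The equation $\partial_\mu f=0$ gives $\|v\|^2+O(\|v\|^3)=\eps^2$, hence $s=1+O(\eps)$. Then $\partial_sf=0$ gives $\mu=O(\eps)$. So $(\mu,s)$ is the solution \eqref{mus}.

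Finally, \eqref{total} follows from Theorem \ref{abs}$(iii)$, since $F_\eps$ is constant on $T\rtimes\Z_2$-orbits.
\end{proof}

\section{Waves on sublattices}

\begin{proposition}\label{sub}
Let $\Lambda\subset\Gamma'$ be a sublattice which meets $\cV_-$ and $\cV_+$ and contains at most one vector of $\cV_0$. Then at least $\#\big(\Lambda\cap(\cV_-\cup\cV_+)\big)-1$ of the $3d$ orbits are supported in $\Lambda$, meaning that $z_j=0$ for $j\notin\Lambda$.
\end{proposition}

\begin{proof}
The space $V_\Lambda:=\C^{\cV\cap\Lambda}$ is the fixed space of the group $\{\theta\in T: e^{ij\cdot\theta}=1\ \forall j\in\Lambda\}$. Hence the critical points of the restriction of $F_\eps$ to $\R\times(S\cap V_\Lambda)$ are critical for $F_\eps$. Theorem \ref{abs} applies to this restriction and gives $\#(\cV\cap\Lambda)-1$ orbits. The set $\Sigma\cap V_\Lambda$ is empty if $\Lambda\cap\cV_0=\emptyset$, and it is a single orbit otherwise. There are finitely many spaces $V_\Lambda$, so one smallness condition on $\eps$ works for all $\Lambda$.
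\end{proof}

In the rest of this section, in Section \ref{sec2d} and in the appendix, $c$ denotes the scalar $c_*\cdot\e$. For $k>0$ put
\[
K_k:=k\coth(hk),\qquad L_k:=g+\kappa k^2-c^2K_k,
\]
with $K_k=k$ if $h=\infty$. Then $L_{|j|}$ has the sign of $\omega(j)-c|j|$. In finite depth
\begin{equation}\label{ML}
K_k=\frac1h+\frac2h\sum_{l\geq1}\frac{k^2}{k^2+\nu_l},\qquad\nu_l:=(l\pi/h)^2.
\end{equation}
So, at any depth, $L_k$ is a strictly convex function of $k^2$. If $d_0=2$, it is negative for $|j_0|<k<|j_1|$ and positive outside $[|j_0|,|j_1|]$.

\begin{lemma}\label{arith}
{\bf (The shorter vector is never generated by a pair)} If $d_0=2$, then $j_0\notin\Z j_-+\Z j_+$ for every $(j_-,j_+)\in\cV_-\times\cV_+$.
\end{lemma}

\begin{proof}
By \eqref{weights}, $j_0=n_-j_-+n_+j_+$ with unique real coefficients, both positive. Suppose that they are integers. Taking the scalar product with $c_*$ we get
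\[
\omega(j_0)=n_-\omega(j_-)+n_+\omega(j_+).
\]
Since $\omega$ increases with $|j|$, it follows that $|j_\pm|<|j_0|$. Thus $L_{|j_\pm|}>0$, that is $\omega(j_\pm)>c|j_\pm|$. Therefore
\[
\omega(j_0)>c\,(n_-|j_-|+n_+|j_+|)\geq c|j_0|=\omega(j_0),
\]
a contradiction.
\end{proof}

So Proposition \ref{sub} applies to the lattice generated by any pair in $\cV_-\times\cV_+$.

\begin{proposition}\label{pairs}
On every ray, $N_{3d}\geq\min\{d_-+d_+-1,\,2\}$ and $N_{3d}\geq\mathsf p$.
\end{proposition}

\begin{proof}
By Theorem \ref{abs}$(ii)$, the support $\{j:z_j\neq0\}$ of a $3d$ orbit contains a pair. If the lattice of some pair contains three vectors of $\cV_-\cup\cV_+$, it carries two $3d$ orbits. Otherwise each pair yields an orbit whose support contains that pair and no other, and $N_{3d}\geq d_-d_+\geq d_-+d_++{-1}$. This proves the first bound.

For the second, we first note that at most one $3d$ orbit has a given pair $\{j_-,j_+\}$ as its support. (This is the non-resonant wave of \cite{RS,CN}.) Indeed, on the corresponding $3$-sphere the $T$-orbits are the level sets of $\cK$. Near $\cK=0$ we can therefore write $R_\eps=\tilde R(\lambda,\cK)$, with $\tilde R=O(\eps)$ in $C^2$. The critical points, for which $|\lambda|+|\cK|=O(\eps)$, are fixed points of the contraction $(\lambda,\cK)\mapsto(\partial_\cK\tilde R,\partial_\lambda\tilde R)$.

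Now let $\Lambda$ be the lattice of a simple pair. It suffices to find as many $3d$ orbits whose support generates $\Lambda$ as there are pairs generating $\Lambda$, and to sum over $\Lambda$. Since $\#(\cV\cap\Lambda)\leq3$, the lattice $\Lambda$ contains one or two pairs. By Proposition \ref{sub} it carries at least as many $3d$ orbits. If all these pairs generate $\Lambda$, we are done. Otherwise there are two pairs and exactly one generates $\Lambda$. At most one of the orbits has the other pair as its support. So there is an orbit whose support contains the generating pair.
\end{proof}

\begin{example}\label{ex}
Let $h=\infty$, $\kappa=1$, $g=k_0k_1$ and $c_*=(\sqrt{k_0+k_1},0)$, with $0<k_0<k_1$. The resonance condition reads $|\xi|(g+|\xi|^2)=(k_0+k_1)\xi_1^2$ with $\xi_1>0$. Its solutions are $(\xi_1,\pm b(\xi_1))$ for $k_0\leq\xi_1\leq k_1$, where $b$ is continuous in $(\xi_1,k_0,k_1)$ and vanishes exactly at the endpoints. Take $\e=(1,0)$.

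For $k_0=1$, $k_1=4$ and $\Gamma'=\Z\times b(2)\Z$ we have $d_0=2$ and $d_\pm\geq1$. So the case excluded in \cite{BBM} does occur.

Next let $k_0=3$ and $5<k_1<6$. Since $b(4)/b(5)\to\infty$ as $k_1\to5$, we can choose $k_1$ so that this ratio is an integer $l\geq2$. For $\Gamma'=\Z\times b(5)\Z$ we get, in lattice coordinates,
\[
\cV=\{(3,0),\ (4,\pm l),\ (5,\pm1)\}.
\]
The two symmetric pairs are simple, as one sees from the first coordinate. The lattice of $(4,l)$ and $(5,-1)$ has index $5l+4$. This divides none of the determinants $3$, $10$, $5l-4$ which $(5,-1)$ forms with the other vectors, so the two mixed pairs are simple too. Thus $d_0=1$ and $\mathsf p=4$, whereas $\#\cV-2=3$.
\end{example}

\section{Counting the $2d$ Stokes waves}\label{sec2d}

Let $d_0=2$, $q>2$ and $q\neq3$. We choose units of length and time in which $|j_0|=\kappa=1$, and we introduce
\begin{equation}\label{not}
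\begin{gathered}
P:=g+1=c^2K_1,\qquad Q:=g+q^2=c^2K_q,\qquad\gamma:=c^4,\qquad\delta:=\gamma-P-Q,\\
m_1:=\frac P\gamma-\frac1P,\qquad m_q:=\frac Q\gamma-\frac{q^2}Q,\qquad W:=-\frac12\Big(\frac1{L_{q-1}}+\frac1{L_{q+1}}\Big).
\end{gathered}
\end{equation}
Since $q\neq2,3$, every $T$-invariant polynomial on $V_0$ of degree at most $4$ is a polynomial in
\[
X:=\omega(j_0)|z_{j_0}|^2,\qquad Y:=\omega(j_1)|z_{j_1}|^2.
\]
In particular $\Phi$ has no cubic term on $V_0$, at any speed. Let $\Phi_4$ be the quartic term of $\Phi(c_*,\cdot)|_{V_0}$. The next two statements are proved in the appendix.

\begin{lemma}\label{coef}
{\bf (Quartic term)} We have $64\,\Phi_4=\mathsf aX^2+2\mathsf bXY+\mathsf dY^2$, where
\begin{align*}
\mathsf a&=-\frac{9g^2}{\gamma L_2}-\frac{3g}\gamma-7m_1+\frac2P-\frac3{P^2}-\frac{2\gamma}gm_1^2,\\
\mathsf b&=\frac{4g^2\gamma W}{PQ}+\frac{4\delta}\gamma-\frac{8g^2-2q^2}{PQ}-\frac{2\gamma}gm_1m_q,\\
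\mathsf d&=-\frac{9g^2}{\gamma L_{2q}}-\frac{3g}\gamma-7m_q+\frac{2q^2}Q-\frac{3q^4}{Q^2}-\frac{2\gamma}gm_q^2.
\end{align*}
\end{lemma}

\begin{proposition}\label{mono}
{\bf (Monotonicity)} Under the hypotheses of Theorem \ref{two}, $\mathsf a>\mathsf b>\mathsf d$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{two}]
For $z\in\Sigma$ the last term of \eqref{f} is $O(\eps^2)$. Hence $\mu$ and $s-1$ are $O(\eps^2)$, and
\[
\eps^{-2}R_\eps|_\Sigma=\Phi_4+O(\eps)\quad\text{in }C^2(\Sigma).
\]
On $\Sigma$ we have $X+Y=c$. So $64\,\Phi_4$ is a function of $X\in[0,c]$, with derivative
\[
2(\mathsf a-\mathsf b)X+2(\mathsf b-\mathsf d)Y>0.
\]
The critical set of $X$ on the $3$-sphere $\Sigma$ consists of the circles $z_{j_0}=0$ and $z_{j_1}=0$. Each is a single $T$-orbit and is transversally non-degenerate. The same is then true for $\Phi_4$. For small $\eps$, all critical points of $R_\eps|_\Sigma$ lie near these circles. On a small disc transversal to either circle, the restriction of $R_\eps$ has only one critical point, by the implicit function theorem. Thus there are at most two critical $T$-orbits. The minimum and the maximum give two, at different levels. Hence $N_{2d}=2$, and Lemma \ref{dict} concludes the proof.
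\end{proof}

\section{Existence and multiplicity of $3d$ Stokes waves}

\begin{proof}[Proof of Theorem \ref{main}]
{\sc Step 1 (Multiplicity).} We show that $N_{3d}\geq N$ for all small $\eps>0$. Proposition \ref{pairs} gives $N_{3d}\geq\mathsf p$, and also $N_{3d}\geq2$ on exceptional rays. On the other rays we need $N_{3d}\geq d_-+d_+-1=\#\cV-1-d_0$.
\begin{itemize}
\item If $d_0\leq1$, or if (E2) fails, apply Proposition \ref{sub} to the lattice generated by $\cV_-\cup\cV_+$.
\item If $d_0=2$ and (E1) fails, then $d_-+d_+-1\leq2$, and Proposition \ref{pairs} suffices.
\item If $d_0=2$ and (E3) fails, then $N_{2d}=2$ by Theorem \ref{two}, and \eqref{total} gives the bound.
\end{itemize}
The last assertion of the theorem is \eqref{total}.

{\sc Step 2 (Analytic branches).} Let $\mathcal A$ be the set of tuples $(\eps,\lambda_1,z_1,\dots,\lambda_N,z_N)$, with $\eps>0$ small, such that the $(\lambda_i,z_i)$ lie on $N$ distinct $3d$ orbits of $F_\eps$. On $\mathcal A$ we have $\lambda_i=O(\eps)$, and $F_\eps$ is analytic in $(\eps,\lambda,z)$ near $\{\eps=\lambda=0\}$. The orbits of the compact group $T\rtimes\Z_2$ in $V$ are separated by finitely many invariant polynomials. So $\mathcal A$ is defined by finitely many analytic equations and inequalities. By Step 1 and the compactness of $S$, its closure contains a point with $\eps=0$.

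The curve selection lemma \cite{Lo} states that each point of the closure of a semianalytic set is the value at $t=0$ of a real analytic arc which lies in the set for small $t>0$. Along such an arc $\eps(0)=0$ and $\eps(t)>0$, so after an analytic change of parameter $\eps(t)=t^m$. We compose this arc with the analytic maps \eqref{mus} and $w$. By Lemma \ref{dict}, the resulting curves $(c_i,u_i)$ have the stated properties.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By \cite[Theorem 1.3]{BBM}, a Stokes wave near $(c_*,0)$ has momentum in $\cC$, and it is $2d$ if the momentum is in $\partial\cC$. This gives necessity. By \cite[Theorem 1.2]{BBM}, truly $3d$ waves with $\|u\|_\cX+|c-c_*|=O(\sqrt{|a|})$ exist for all $a\in\inter\cC$ parallel to no vector of $\cV$, under one smallness condition on $|a|$. Theorem \ref{main} covers the finitely many remaining rays.
\end{proof}

\appendix
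\section{The quartic coefficients}

In addition to \eqref{not}, put $E:=g-\delta$ and $D:=g+q^2+1$. One checks that
\begin{equation}\label{alg}
PQ\pm q(P+Q)=(g\pm q)(D\pm q),\qquad(P+Q)D=D^2-q^2+PQ.
\end{equation}
The addition formula for $\coth$ gives $K_{2k}=K_k+k^2/K_k$ and $(qK_1\pm K_q)K_{q\pm1}=(q\pm1)(K_1K_q\pm q)$. Since $c^2(qK_1\pm K_q)=(q\pm1)(g\pm q)$, we obtain, at any depth,
\begin{equation}\label{Ls}
L_2=3-\frac\gamma P,\qquad L_{2q}=q^2\Big(3-\frac\gamma Q\Big),\qquad(g\pm q)L_{q\pm1}=\pm q(E\pm q).
\end{equation}

\begin{proof}[Proof of Lemma \ref{coef}]
{\sc Step 1 (Elimination of $\psi$).} All functions now depend on one variable $x$. Let $\Psi_k$ be the term of degree $k$ of $\Psi(c_*,\cdot)$. For $z\in V_0$,
\[
\Phi_4(z)=\Psi_4(z)+d\Psi_3(z)[w_2]+\Psi_2(w_2),
\]
where the quadratic part $w_2$ of $w(c_*,z)$ is the critical point of the right side. Only the wave numbers $0,2,2q,q\pm1$ occur in $w_2$. They are distinct, and different from $1$ and $q$.

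The substitution $\psi=-c\,G(\eta)^{-1}\eta_x+\tilde\psi$ turns $\Psi$ into $J(\eta)+\frac12\langle\tilde\psi G(\eta)\tilde\psi\rangle$, where
\[
J(\eta)=\Big\langle\tfrac g2\eta^2+\sqrt{1+\eta_x^2}-1-\tfrac{c^2}2\eta_xG(\eta)^{-1}\eta_x\Big\rangle.
\]
On the kernel, $\tilde\psi$ vanishes to first order. So, if $\eta$ is the elevation of $z$, then $\Phi_4(z)$ is the critical value of
\begin{equation}\label{cv}
\xi\longmapsto J_4(\eta)+dJ_3(\eta)[\xi]+J_2(\xi).
\end{equation}
By \cite{CS}, $G(\eta)=G_0+G_1+G_2+\dots$, where $G_0$ has symbol $k\tanh(hk)$ and
\[
G_1=-\partial_x\eta\partial_x-G_0\eta G_0,\qquad G_2=\tfrac12(\partial_x^2\eta^2G_0+G_0\eta^2\partial_x^2)+G_0\eta G_0\eta G_0.
\]
Let $K$ be the multiplier with symbol $K_{|k|}$, equal to zero on constants. Inverting the series on functions of zero average we find (compare \cite{Bu})
\begin{gather*}
J_2=\tfrac12\langle g\eta^2+\eta_x^2-c^2\eta K\eta\rangle,\qquad J_3=\tfrac{c^2}2\big\langle\eta\big((K\eta)^2-\eta_x^2\big)\big\rangle,\\
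J_4=-\tfrac18\langle\eta_x^4\rangle-\tfrac{c^2}2\big\langle(\eta K\eta)\,K(\eta K\eta)+\eta^2\eta_{xx}K\eta\big\rangle.
\end{gather*}

{\sc Step 2 (Evaluation).} As $\Phi_4$ depends only on $X$ and $Y$, we may take $\eta=A\cos x+B\cos qx$. Then $X=PA^2$ and $Y=QB^2$. For $\xi=\sum\xi_k\cos kx$ we have $J_2(\xi)=\frac g2\xi_0^2+\frac14\sum_{k>0}L_k\xi_k^2$ and $dJ_3(\eta)[\xi]=\sum\beta_k\xi_k$, where
\begin{align*}
\beta_0&=\tfrac{c^2}4(m_1X+m_qY),\\
\beta_2&=\tfrac{c^2}8(3K_1^2-1)A^2=\frac{(3g+L_2)X}{8c^2},\qquad\beta_{2q}=\tfrac{c^2}8(3K_q^2-q^2)B^2=\frac{(3g+L_{2q})Y}{8c^2},\\
\beta_{q\pm1}&=\tfrac{c^2}4\big(K_1K_q+(K_1+K_q)K_{q\pm1}-(q^2\pm q+1)\big)AB\\
&=\big(g\gamma+(D\pm q)(E\pm q)-(P+Q)L_{q\pm1}\big)\frac{AB}{4c^2}=\Big(g\gamma\pm\frac{PQ}qL_{q\pm1}\Big)\frac{AB}{4c^2}.
\end{align*}
Here we used \eqref{alg} and \eqref{Ls}. The critical value of \eqref{cv} is $J_4(\eta)-\beta_0^2/(2g)-\sum_{k>0}\beta_k^2/L_k$. With $\bar L:=L_{q+1}+L_{q-1}$,
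\begin{align*}
64J_4(\eta)={}&\Big(\frac8P-\frac3{P^2}-\frac{4P}\gamma\Big)X^2+\Big(\frac{8q^2}Q-\frac{3q^4}{Q^2}-\frac{4Q}\gamma\Big)Y^2\\
&+\Big(\Xi-\frac{4(P+Q)^2}\gamma(2D-\bar L)\Big)A^2B^2,
\end{align*}
where $\Xi:=-12q^2+8(P+q^2Q)+16(Q+q^2P)$. The term in $\beta_0$ contributes $-\frac{2\gamma}g(m_1X+m_qY)^2$ to $64\,\Phi_4$. The formulas for $\mathsf a$ and $\mathsf d$ now follow from \eqref{Ls}. The remaining coefficient of $A^2B^2$ is
\[
\Xi+8g^2\gamma W-\frac{8(P+Q)^2D}\gamma-\frac4{\gamma q^2}\big(P^2Q^2-q^2(P+Q)^2\big)\bar L.
\]
By \eqref{Ls}, $(g^2-q^2)\bar L=2q^2\delta$. So by \eqref{alg} the last term equals $-8\delta(D^2-q^2)/\gamma$, and the coefficient equals
\[
8g^2\gamma W+\frac{8\delta PQ}\gamma+\Xi-8(P+Q)D=8g^2\gamma W+\frac{8\delta PQ}\gamma-16g^2+4q^2.
\]
Dividing by $2PQ$ gives the formula for $\mathsf b$.
\end{proof}

The next lemma contains all the information on $\coth$ needed for Proposition \ref{mono}.

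\begin{lemma}\label{Wl}
We have $g\geq q$, $E\geq q$, $\delta,m_1,m_q\geq0$, and
\[
(a)\ \ W(E^2-q^2)=\delta,\qquad(b)\ \ W\geq q^{-2},\qquad(c)\ \ W(q^2-E-g)\leq1,\qquad(d)\ \ W(2q^2+2-5E)\leq3.
\]
\end{lemma}

\begin{proof}
If $h=\infty$, then $L_k=(k-1)(k-q)$, $g=E=q$, $\delta=m_1=m_q=0$ and $W=1/(q(q-2))$, so all claims are immediate. Let $h<\infty$.

From $qK_1>K_q$ we get $g>q$, and then $L_{q-1}<0$ and \eqref{Ls} give $E>q$. The function $K_k^2-k^2=k^2/\sinh^2(hk)$ is positive and decreasing. Positivity gives $m_1,m_q\geq0$. Monotonicity gives $c^2(K_q-K_1)=q^2-1\geq K_q^2-K_1^2$, that is $\delta\geq0$.

$(a)$ By \eqref{Ls}, $\pm q/L_{q\pm1}=1+\delta/(E\pm q)$. Subtracting these two identities gives $(a)$, and hence
\begin{equation}\label{LW}
\pm q/L_{q\pm1}=1+W(E\mp q).
\end{equation}

$(b)$ The function $k\mapsto K_k$ is convex. Its third derivative has the sign of $3\sinh\xi-\xi(\cosh\xi+2)$ at $\xi=2hk$, and all Taylor coefficients of this expression are non-positive. In terms of the second divided difference of $K$, the positive function
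\[
\ell_k:=\frac{L_k}{(k-1)(k-q)}=1-c^2K[1,q,k]
\]
is therefore non-decreasing and at most $1$. Thus
\[
2W=\frac1{(q-2)\ell_{q-1}}-\frac1{q\,\ell_{q+1}}\geq\frac2{q(q-2)}.
\]

$(c)$ The inequality $m_q\geq0$ reads $q^2\delta\leq g^2-q^2=E^2-q^2+\delta(E+g)$. Divide by $E^2-q^2$ and use $(a)$.

$(d)$ Taking second divided differences in the variable $k^2$ in \eqref{ML}, we find
\[
L_k=\frac{(k^2-1)(k^2-q^2)}{\phi(k^2)},\qquad\frac1{\phi(\zeta)}=\sum_{l\geq1}\frac{p_l}{\zeta+\nu_l},\qquad p_l=\frac{2c^2\nu_l}{h(1+\nu_l)(q^2+\nu_l)}>0.
\]
Since $L_k/k^2\to1$ at infinity, $\sum p_l=1$. The Cauchy-Schwarz inequality then gives $\phi'\geq1$, so $\phi((q+1)^2)-\phi((q-1)^2)\geq4q$. By \eqref{LW},
\[
\phi((q\pm1)^2)=(2q^2\pm5q+2)\big(1+W(E\mp q)\big).
\]
The difference of these two values is $10q-2qW(2q^2+2-5E)$, which proves $(d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{mono}]
If $h=\infty$ and $q>2$, substitution in Lemma \ref{coef} gives
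\[
(q+1)^2(\mathsf a-\mathsf b)=10q+1,\qquad(q+1)^2(\mathsf b-\mathsf d)=\frac{4(q+1)^2}{q-2}+\frac{9q}{2q-1}+q^2-5q>q^2-q.
\]
From now on the depth is arbitrary and $q\geq4$. Put $y:=-L_2>0$ and $b:=Py$. Then $\gamma=P(3+y)$ and $E=q^2-2-b$. From $E\geq q$ we get $b\leq(q-2)(q+1)$. As $P\geq q+1$, it follows that
\begin{equation}\label{yb}
y\leq q-2,\qquad\frac QP=1+\frac{q^2-1}b\,y\geq1+\frac{q-1}{q-2}\,y.
\end{equation}
Note also that $0\leq\gamma m_1=g-2-y\leq g$.

{\sc Step 1 ($\mathsf b>\mathsf d$).} Let $\tau:=g/Q$, so that $q^2/Q=1-\tau$ and $m_q+\delta/\gamma=\tau-P/\gamma$. We use $\gamma m_1\leq g$ and $L_{2q}>0$, and discard non-negative terms:
\begin{align*}
\mathsf b-\mathsf d&\geq\frac{4g^2}{PQ}(\gamma W-2)+\frac{4\delta+3g}\gamma+4m_q+1-4\tau\\
&=\frac gP\,4\tau(\gamma W-2)+1-\frac{g+4}\gamma.
\end{align*}
Since $\gamma\geq2g+q^2+1$, Lemma \ref{Wl}$(b)$ gives $\gamma W\geq1+2\tau$. As $4\tau(2\tau-1)\geq-\frac12$, the first term is at least $-\frac12$. Also $(g+4)/\gamma<\frac12$. Hence $\mathsf b>\mathsf d$.

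{\sc Step 2 (Splitting of $\mathsf a-\mathsf b$).} We compare the first terms of $\mathsf a$ and $\mathsf b$, and collect the others in a remainder $r$:
\[
\mathsf a-\mathsf b=\frac{9g^2}{\gamma y}(1-\Theta)+r,\qquad\Theta:=\frac{4bW}Q\Big(1+\frac y3\Big)^2.
\]
We have $\frac{2\gamma}gm_1(m_1-m_q)\leq2m_1$ and $\frac2P+\frac{8g^2-2q^2}{PQ}=\frac{8g^2+2g}{PQ}$. Therefore
\[
\gamma r\geq-3g-9(g-2-y)-\frac{3(3+y)}P-4\delta+\frac{8g^2+2g}P\cdot\frac\gamma Q.
\]
Here $3+y\leq P$ and $(8g^2+2g)/P\geq8g-6\geq4g$. Moreover $m_q\geq0$ gives $q^2\delta\leq g^2$. Thus $\delta Q\leq g(P+\delta)$, that is $\gamma/Q\geq1+\delta/g$. We conclude that $\gamma r\geq9(y+1)-4g$. Minimizing over $g>0$, we get
\begin{equation}\label{ab}
\frac{\gamma y}{9g^2}(\mathsf a-\mathsf b)\geq1-\Theta+\frac{y\,(9(y+1)-4g)}{9g^2}\geq1-\Theta-\frac{4y}{81(y+1)}.
\end{equation}

{\sc Step 3 (Two bounds for $\Theta$).} By Lemma \ref{Wl}$(a)$, $P=W\big((q^2-2-b)^2-q^2\big)+q^2-1-b$. This gives the factorization
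\[
15P+6b-(4q^2-1)bW=\big(5(q^2-1)-3b\big)\big(3-W(5b-3q^2+12)\big).
\]
The first factor is positive. The second is non-negative by Lemma \ref{Wl}$(d)$, because $5b-3q^2+12=2q^2+2-5E$. With \eqref{yb} we deduce
\begin{equation}\label{T1}
\Theta\leq\frac{60}{4q^2-1}\cdot\frac{(1+y/3)^2(1+2y/5)}{1+\frac{q-1}{q-2}y}.
\end{equation}
Lemma \ref{Wl}$(c)$ reads $W\big((y-1)P+3\big)\leq1$. Using \eqref{yb} and $Q\geq q(q+1)$ we deduce, for $y\geq1$,
\begin{equation}\label{T2}
\Theta\leq\frac{4y(1+y/3)^2}{(y-1)Q+3Q/P}\leq\frac{4y(1+y/3)^2}{(y-1)q(q+1)+3+3\frac{q-1}{q-2}y}.
\end{equation}

{\sc Conclusion.} We use \eqref{T1} for $0\leq y\leq\frac{q-2}2$, and \eqref{T2} for $\frac{q-2}2\leq y\leq q-2$, where $y\geq1$. Each bound is a convex function of $y$ divided by a positive affine one, so its maximum is attained at an endpoint. Hence
\[
\Theta\leq\max\Big\{\frac{60}{4q^2-1},\ \frac{2(q+3)(q+4)^2}{3(q+1)(4q^2-1)},\ \frac{(q-2)(q+4)^2}{9(q-3)(q^2-1)},\ \frac{4(q+1)^2}{9q^2}\Big\}.
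\]
All four functions decrease for $q\geq4$. Their values are $\frac{20}{21},\frac{128}{135},\frac{128}{135},\frac{25}{36}$ at $q=4$, and $\frac{20}{33},\frac8{11},\frac9{16},\frac{16}{25}$ at $q=5$. If $4\leq q\leq5$, then $y\leq3$, and the right side of \eqref{ab} is at least $\frac1{21}-\frac1{27}>0$. If $q\geq5$, it is at least $\frac3{11}-\frac4{81}>0$. Thus $\mathsf a>\mathsf b$.
\end{proof}

\end{document}
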